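\documentclass{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Generalized associahedra without tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
R.~Marsh, M.~Reineke and A.~Zelevinsky showed that the clusters of a Dynkin
quiver generate a smooth complete simplicial fan. We give a short proof of
this theorem, valid over any field, from Gabriel's theorem and the
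Hom--Ext exact sequence. It uses neither tilting modules nor varieties of
representations. The same argument exhibits the fan as the normal fan of a
simple lattice polytope.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this note is to give a short proof of the main theorem of
R.~Marsh, M.~Reineke and A.~Zelevinsky \cite[Theorem~3.7]{MRZ}. Let $\Gamma$
be a Dynkin quiver with root lattice $Q$. Extensions between its
representations define a notion of \emph{compatibility} for almost positive
roots, and the maximal compatible sets are called \emph{clusters}. The
theorem asserts that the cones generated by clusters form a smooth complete
simplicial fan $\Delta_\Gamma$: they meet along common faces, they cover the
ambient real vector space, and each cluster is a $\ZZ$-basis of $Q$. For an
alternating quiver, $\Delta_\Gamma$ is the generalized associahedron of
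S.~Fomin and A.~Zelevinsky \cite{FZ}.

The proof in \cite{MRZ} draws on three outside sources:
\begin{enumerate}
\item K.~Bongartz's completion of a representation without self-extensions
to a tilting module \cite{Bo};
\item the results of D.~Happel and C.~M.~Ringel on the number and the
dimension vectors of the summands of a tilting module \cite{HR};
\item the geometry of orbits in varieties of representations, including the
formula for the codimension of an orbit.
\end{enumerate}
The first two give \emph{purity} (clusters are $\ZZ$-bases). The third gives
the existence and uniqueness of \emph{cluster expansions}, that is, of
expressions of a lattice vector as a positive combination of compatible
roots.

We dispense with all three. Uniqueness of cluster expansions is proved
directly for real coefficients, by computing one value of the Euler form in
two ways (Proposition~\ref{pr:unique}). Existence is obtained by minimizing
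the dimension of a Hom space (Proposition~\ref{pr:exist}). Purity then needs
no representation theory: if $\rho$ is the sum of the roots in a cluster,
$\gamma\in Q$, and $t$ is a large integer, the expansion of $t\rho+\gamma$
can only involve that cluster, so the cluster generates $Q$
(Proposition~\ref{pr:purity}). The whole proof is in
Section~\ref{sec:clusters}. Apart from generalities on representations, it
quotes only Gabriel's theorem, which is already needed to define
compatibility. There is no induction on the rank, and no use of
Auslander--Reiten theory or of reflection functors.

Several of these steps have precedents. The closest earlier treatment known
to us that avoids orbits is that of A.~Hubery \cite{Hu}. He proves
O.~Kerner's result that a module without self-extensions is determined by its
dimension vector, and deduces linear independence from it, as we do
\cite[Proposition~7, Corollary~8]{Hu}. His proof rests on a generalization of
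the Happel--Ringel lemma on monomorphisms and epimorphisms, and he obtains
purity from the Bongartz complement. The two evaluations of the Euler form in
Proposition~\ref{pr:unique} are a version with real coefficients of the first
step in A.~Johannsmann's proof of \cite[Proposition~3.6]{J}; they also
underlie the numerical description of torsion classes in \cite{BST,Y}. That
proof continues with approximations, which we avoid by cancelling common terms
at the outset. Minimizing the dimension of a space of homomorphisms to remove
extensions is a classical device (compare \cite[Chapter~2]{Ri2}). The passage
from unique lattice expansions to a fan goes back to \cite{FZ}; see also
\cite[Section~4]{HPS}, and \cite{IOTW} for an approach through generic
decompositions. Our contribution is to arrange these ideas so that the
theorem, including purity and the absence of self-extensions of
indecomposables, comes out of two short arguments with exact sequences.

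The last two sections are not used in the proof. Section~\ref{sec:reflections}
verifies, for completeness, that the alternating case gives the fan of
\cite{FZ}. Section~\ref{sec:polytope} shows that the function minimized in
the existence proof provides the facet inequalities of a simple polytope with
normal fan $\Delta_\Gamma$, for every orientation.

\section{Quiver representations and compatibility}
\label{sec:setup}

Let $\Gamma$ be a quiver with vertex set $I$, each of whose components is an
orientation of a Dynkin diagram of type $A$, $D$ or $E$. All representations
are finite-dimensional over a fixed field $k$, which may be arbitrary. Let
$\Phi$ be the corresponding root system, with simple roots $\alpha_i$
$(i\in I)$, positive roots $\Phi_{>0}$ and root lattice $Q$. Put
$Q_\RR=Q\otimes\RR$, and write $[\gamma:\alpha_i]$ for the coefficient of
$\alpha_i$ in $\gamma\in Q_\RR$. The dimension vector of a representation $M$
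is $\dimv M=\sum_i(\dim M_i)\alpha_i$. The \emph{Euler form} on $Q_\RR$ is
$$\langle\gamma,\delta\rangle
=\sum_{i\in I}[\gamma:\alpha_i][\delta:\alpha_i]
-\sum_{i\to j}[\gamma:\alpha_i][\delta:\alpha_j].$$
We have $\langle\gamma,\gamma\rangle>0$ for $\gamma\neq0$, and
$\langle\alpha,\alpha\rangle=1$ for $\alpha\in\Phi$.

We use the following standard facts.
\begin{itemize}
\item[(F1)] (Gabriel's theorem \cite{G,BGP}.) The map $\dimv$ is a bijection
from the isomorphism classes of indecomposable representations onto
$\Phi_{>0}$. We write $U_\alpha$ for the indecomposable of dimension vector
$\alpha$.
\item[(F2)] (See \cite{Ri}.) We have $\Ext^2=0$ and
$$\langle\dimv M,\dimv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).$$
In particular, if $\Ext^1(M,M)=0$, then $\Ext^1(M,X)=0$ for every quotient
$X$ of a direct sum of copies of $M$.
\item[(F3)] (See \cite[Chapter~2]{Ri2}.) If $M$ and $N$ have no common
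indecomposable summand, then $\Hom(M,N)$ and $\Hom(N,M)$ lie in the radical
of the finite-dimensional algebra $\End(M\oplus N)$, which is a nilpotent
ideal.
\end{itemize}

Let $\Phi_{\geq-1}=\Phi_{>0}\cup\{-\alpha_i:i\in I\}$ be the set of
\emph{almost positive roots}. The \emph{$\Gamma$-compatibility degree} is the
symmetric function on $\Phi_{\geq-1}\times\Phi_{\geq-1}$ given by
\begin{align}
(\alpha\|\beta)_\Gamma
&=\dim\Ext^1(U_\alpha,U_\beta)+\dim\Ext^1(U_\beta,U_\alpha)
&&(\alpha,\beta\in\Phi_{>0}),\label{eq:degree+}\\
(-\alpha_i\|\beta)_\Gamma&=\max([\beta:\alpha_i],0)
&&(\beta\in\Phi_{\geq-1}).\label{eq:degree-}
\end{align}
These are the dimensions of the spaces $E_\Gamma$ of \cite[Section~3]{MRZ},
evaluated on indecomposable decorated representations.

\begin{definition}
A set $C\subset\Phi_{\geq-1}$ is \emph{compatible} if
$(\alpha\|\beta)_\Gamma=0$ for all $\alpha,\beta\in C$, including
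$\alpha=\beta$. A maximal compatible set is a \emph{cluster}. A
\emph{cluster expansion} of $\gamma\in Q_\RR$ is an expression
$\gamma=\sum_{\alpha\in C}m_\alpha\alpha$, where $C$ is compatible (possibly
empty) and the $m_\alpha$ are positive real numbers. We call $C$ its
\emph{support}, and call the expansion \emph{integral} if all $m_\alpha$ are
integers.
\end{definition}

\section{Clusters from cluster expansions}
\label{sec:clusters}

\begin{proposition}[Uniqueness]
\label{pr:unique}
Every $\gamma\in Q_\RR$ has at most one cluster expansion.
\end{proposition}

\begin{proof}
Let $\gamma=\sum_{\alpha\in C}m_\alpha\alpha=\sum_{\beta\in C'}n_\beta\beta$
be two expansions. After cancelling common terms, which changes $\gamma$, we
may assume that $C\cap C'=\emptyset$, and we must show that both sets are
empty. By (\ref{eq:degree-}), the root $-\alpha_i$ occurs in an expansion of
$\gamma$ exactly when $[\gamma:\alpha_i]<0$. It would then occur in both, so
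$C$ and $C'$ consist of positive roots. Put
$M=\bigoplus_{\alpha\in C}U_\alpha$ and $N=\bigoplus_{\beta\in C'}U_\beta$,
so that $\Ext^1(M,M)=\Ext^1(N,N)=0$.

Let $X\subset N$ be the sum of the images of all maps $M\to N$, and let
$F=N/X$. By (F2), $\Ext^1(M,X)=0$ and $\Ext^1(N,F)=0$. The first equality
shows that every map $M\to F$ lifts to $N$, and hence is zero. Therefore
$$0\;\geq\;\sum_{\alpha\in C}m_\alpha\langle\alpha,\dimv F\rangle
\;=\;\langle\gamma,\dimv F\rangle
\;=\;\sum_{\beta\in C'}n_\beta\dim\Hom(U_\beta,F).$$
So $\Hom(N,F)=0$, which forces $F=0$. Thus $N$ is the sum of the images of
maps from $M$, and by symmetry $M$ is the sum of the images of maps from $N$.
By (F3), the radical $J$ of $\End(M\oplus N)$ satisfies
$J(M\oplus N)=M\oplus N$. As $J$ is nilpotent, $M=N=0$.
\end{proof}

For the existence, we put $T=\bigoplus_{\alpha\in\Phi_{>0}}U_\alpha$ and
$h(M)=\dim\Hom(T,M)$. The function $h$ is additive on direct sums. If
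$0\to U\to E\to V\to0$ is a non-split exact sequence with $V$ indecomposable,
then the projection of $T$ onto its summand $V$ does not lift to $E$, and so
\begin{equation}
\label{eq:drop}
h(E)<h(U)+h(V).
\end{equation}

\begin{proposition}[Existence]
\label{pr:exist}
Every $\gamma\in Q$ has an integral cluster expansion. Moreover,
$\Ext^1(U_\alpha,U_\alpha)=0$ for all $\alpha\in\Phi_{>0}$.
\end{proposition}

\begin{proof}
Let $d\in Q$ have nonnegative coefficients. Among the representations of
dimension vector $d$, choose $U_{\beta_1}\oplus\cdots\oplus U_{\beta_r}$ with
the least value of $h$. By (\ref{eq:drop}), replacing two summands by a
non-split extension would lower $h$. Hence
\begin{equation}
\label{eq:minimal}
d=\beta_1+\cdots+\beta_r,\qquad
\Ext^1(U_{\beta_s},U_{\beta_t})=0\quad\text{for }s\neq t.
\end{equation}

First take $d=2\alpha$, where $\alpha\in\Phi_{>0}$. Then
$2\langle\alpha,\beta_s\rangle=\sum_t\langle\beta_t,\beta_s\rangle
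\geq\langle\beta_s,\beta_s\rangle=1$, so the integer
$\langle\alpha,\beta_s\rangle$ is at least $1$. Likewise
$\langle\beta_s,\alpha\rangle\geq1$. It follows that
$\langle\alpha-\beta_s,\alpha-\beta_s\rangle\leq0$, so $\beta_s=\alpha$ for
all $s$. Thus $r=2$, and (\ref{eq:minimal}) says that
$\Ext^1(U_\alpha,U_\alpha)=0$.

Consequently, (\ref{eq:minimal}) is an integral cluster expansion for every
$d$. Given $\gamma\in Q$, take
$d=\sum_i\max([\gamma:\alpha_i],0)\alpha_i$. The difference $\gamma-d$ is a
sum of roots $-\alpha_i$ with $[d:\alpha_i]=0$. By (\ref{eq:degree-}), these
are compatible with each other and with all the $\beta_s$.
\end{proof}

The rest of the proof uses only these two propositions and the finiteness of
$\Phi_{\geq-1}$.

\begin{proposition}[Purity]
\label{pr:purity}
Every cluster $C$ is a $\ZZ$-basis of $Q$.
\end{proposition}

\begin{proof}
A nontrivial linear relation on $C$, with its negative terms moved to the
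other side, would give two expansions of one vector. So $C$ is linearly
independent.

Let $\rho=\sum_{\alpha\in C}\alpha$. If $C'$ is compatible and
$\rho\in\RR_{\geq0}C'$, then $C\subset C'$ by uniqueness, and $C'=C$ by
maximality. The finitely many closed cones $\RR_{\geq0}C'$ with $C'$
compatible and $C'\neq C$ therefore miss a neighborhood of $\rho$. Given
$\gamma\in Q$, choose a positive integer $t$ such that $\rho+\gamma/t$ lies in
this neighborhood. The integral expansion of $t\rho+\gamma$ then has support
$C$, whence $\gamma\in\ZZ C$.
\end{proof}

\begin{theorem}
\label{th:fan}
The cones $\RR_{\geq0}C$, where $C$ runs over the clusters, are the maximal
cones of a smooth complete simplicial fan $\Delta_\Gamma$ in $Q_\RR$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:purity}, each cone is generated by a $\ZZ$-basis of
$Q$. By Proposition~\ref{pr:unique}, two of them intersect in the common face
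$\RR_{\geq0}(C\cap C')$. Their union is closed, and by
Proposition~\ref{pr:exist} it contains all rational points. So it is
$Q_\RR$.
\end{proof}

\section{Reflections and compatibility degree}
\label{sec:reflections}

We now compare $\Delta_\Gamma$ with the fan of \cite{FZ}. The argument is
essentially that of \cite[Section~4]{MRZ}, restricted to indecomposable
objects, for which the classical reflection functors suffice.

Let $s_i$ be the simple reflection at $i\in I$. The involution $\sigma_i$ of
$\Phi_{\geq-1}$ fixes the roots $-\alpha_j$ with $j\neq i$, and agrees with
$s_i$ on all other almost positive roots. If $i$ is a source or a sink, let
$s_i\Gamma$ be the quiver with the arrows at $i$ reversed. By \cite{BGP}, the
reflection functor is an equivalence between the categories of representations
of $\Gamma$ and of $s_i\Gamma$ without summand $U_{\alpha_i}$, and it sends
$U_\beta$ to $U_{s_i\beta}$. Direct substitution shows that $s_i$ carries the
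Euler form of $\Gamma$ to that of $s_i\Gamma$. By (F2), the equivalence
therefore preserves $\dim\Ext^1$.

\begin{proposition}
\label{pr:reflect}
Let $i$ be a source or a sink of $\Gamma$. For all
$\alpha,\beta\in\Phi_{\geq-1}$ we have
$(\sigma_i\alpha\|\sigma_i\beta)_{s_i\Gamma}=(\alpha\|\beta)_\Gamma$.
\end{proposition}

\begin{proof}
If both roots are positive and differ from $\alpha_i$, use the equivalence
above. If one of them is $-\alpha_j$ with $j\neq i$, use (\ref{eq:degree-}),
since $\sigma_i$ preserves the coefficient of $\alpha_j$. In the remaining
cases one of the roots is $\pm\alpha_i$. Interchanging the two roots or the
two quivers if necessary, we may assume that $\alpha=\alpha_i$. The claim
becomes
$$(\alpha_i\|\beta)_\Gamma=\max([\sigma_i\beta:\alpha_i],0).$$
This is clear for $\beta=\pm\alpha_i$, so let $\beta\neq\alpha_i$ be positive.
If $i$ is a source, then $U_{\alpha_i}$ is simple and injective, so
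$\Ext^1(U_\beta,U_{\alpha_i})=0$ and $\Hom(U_{\alpha_i},U_\beta)=0$. Hence
$(\alpha_i\|\beta)_\Gamma=-\langle\alpha_i,\beta\rangle=[s_i\beta:\alpha_i]$.
For a sink the argument is dual.
\end{proof}

Let $\Gamma_0$ be \emph{alternating}, that is, let $I$ be the disjoint union of
a set $I^+$ of sources and a set $I^-$ of sinks. Put
$\tau_\pm=\prod_{i\in I^\pm}\sigma_i$. The compatibility degree of
\cite[Section~3.1]{FZ} is the unique function that satisfies
(\ref{eq:degree-}) and is invariant under $\tau_+$ and $\tau_-$.

\begin{corollary}
\label{cor:fz}
The $\Gamma_0$-compatibility degree is the compatibility degree of
{\rm\cite{FZ}}. Hence $\Delta_{\Gamma_0}$ is the fan constructed there.
\end{corollary}

\begin{proof}
Reflecting at all vertices of $I^+$, or at all vertices of $I^-$, turns
$\Gamma_0$ into its opposite quiver. Vector space duality shows that opposite
quivers have the same degree (\ref{eq:degree+}). So
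Proposition~\ref{pr:reflect} gives the invariance under $\tau_\pm$.
\end{proof}

\section{An application to polytopes}
\label{sec:polytope}

The fan $\Delta_\Gamma$ was realized as a normal fan in \cite{CFZ} for
alternating quivers, and in \cite{CSZ} for all quivers of type $A$. Related
realizations attached to arbitrary orientations appear in \cite{St} and, in
terms of dimensions of Hom spaces, in \cite{BDMTY}. Here a realization of
$\Delta_\Gamma$ follows at once from Section~\ref{sec:clusters}. Define $h$ on
$\Phi_{\geq-1}$ by
$$h(\alpha)=\dim\Hom(T,U_\alpha)\quad(\alpha\in\Phi_{>0}),\qquad
h(-\alpha_i)=(\dim T)^2.$$

\begin{lemma}
\label{l:cost}
Among all ways of writing $\gamma\in Q$ as a sum of almost positive roots, the
cluster expansion is the only one that minimizes the sum of the values of $h$.
\end{lemma}

\begin{proof}
A minimizing sum exists, since $h$ takes nonnegative integer values. Each root
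is compatible with itself by Proposition~\ref{pr:exist}. Two incompatible
positive roots cannot both occur, by (\ref{eq:drop}). Suppose that $-\alpha_i$
occurs together with a root $\beta$ such that $[\beta:\alpha_i]>0$. Replace
this pair by the dimension vectors of the indecomposable summands of any
representation $M$ with $\dimv M=\beta-\alpha_i$. As
$h(M)\leq\dim T\cdot\dim M<(\dim T)^2$, this lowers the total, a
contradiction. So every minimizing sum is a cluster expansion, and
Proposition~\ref{pr:unique} applies.
\end{proof}

\begin{proposition}
\label{pr:polytope}
The set
$$P_\Gamma=\{x\in Q_\RR^*\,:\,x(\alpha)\leq h(\alpha)
\text{ for all }\alpha\in\Phi_{\geq-1}\}$$
is a simple lattice polytope with normal fan $\Delta_\Gamma$.
\end{proposition}

\begin{proof}
Let $C$ be a cluster, and $\rho=\sum_{\alpha\in C}\alpha$. Since $C$ is a
$\ZZ$-basis, there is a unique linear form $x_C$ that agrees with $h$ on $C$,
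and it is integral on $Q$. Let $\beta\in\Phi_{\geq-1}\setminus C$. For a large
integer $t$, the vector $t\rho-\beta$ is a sum of elements of $C$. Adding
$\beta$, we write $t\rho$ as a sum different from its cluster expansion. By
Lemma~\ref{l:cost},
$$h(\beta)+x_C(t\rho-\beta)>x_C(t\rho),$$
that is, $x_C(\beta)<h(\beta)$. Thus $x_C$ lies in $P_\Gamma$ and attains
exactly the inequalities indexed by $C$. It is therefore a simple vertex with
normal cone $\RR_{\geq0}C$. These cones cover $Q_\RR$, so $P_\Gamma$ is
bounded and has no other vertices.
\end{proof}

\begin{example}
For the quiver $1\to2$ we have $\dim T=4$, $h(\alpha_1)=2$, $h(\alpha_2)=1$
and $h(\alpha_1+\alpha_2)=2$. In the coordinates $x_i=x(\alpha_i)$, the
polytope $P_\Gamma$ is the pentagon given by $-16\leq x_1\leq2$,
$-16\leq x_2\leq1$ and $x_1+x_2\leq2$.
\end{example}

\end{document}
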